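# Vertex Algebroids over Cones: Highest Weight Orbits and Veronese Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every semisimple Lie algebra and every dominant weight, we decide whether the Courant algebroid over the cone of highest weight vectors can be quantized, both with and without the torsion of the Kähler differentials. The quantization is unique whenever it exists. We also settle the existence problem for the high Veronese rings of any polarized manifold whose automorphism group is finite or semisimple.

## 1. Introduction

The functions, vector fields and 1-forms on an affine variety $X=\operatorname{Spec}A$ make up a Courant algebroid $\mathcal V^{\rm poiss}(A)=A\oplus\operatorname{Der}(A)\oplus\Omega(A)$. To quantize it is to find a vertex algebroid $A\oplus B$ whose component of conformal weight 1 is an extension
$$0\to\Omega(A)\to B\to\operatorname{Der}(A)\to0.\tag{1.1}$$
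For smooth $X$, Gorbounov, Malikov and Schechtman [GMS1] showed that the only obstruction is $\mathrm{ch}_2(X)$.

Malikov [M] took up the problem for singular cones. His main result, [M, Theorem 5.1.1], concerns the homogeneous coordinate ring $A_N$ of the rational normal curve of degree $N$. It says that there is a unique quantization, and that this quantization contains $\widehat{gl}_2$ at levels $(-N-2,N)$. He also proved that the other Veronese cones $v_N(\mathbb P^n)$, $n,N\ge2$, have no quantization. The highest weight orbits of an arbitrary simple Lie algebra were left for future work. We solve that problem here, for all semisimple Lie algebras.

The statement of the problem needs one adjustment. The argument of [M, Section 5.2.3] regards $\Omega(A_N)$ as a module of forms on the punctured cone, but for $N\ge3$ this module has torsion [GR]. What is constructed there is therefore an extension (1.1) with $\Omega(A)$ replaced by its torsion-free quotient. We call such an object a *reduced quantization*. The distinction matters: we shall see that for $N\ge3$ there is no quantization over $A_N$ in the literal sense. We treat both notions.

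Let $A$ be the homogeneous coordinate ring of a flag variety $Y$ embedded by an ample line bundle $L$, and suppose that $A$ is not a polynomial ring. Our main result, Theorem 4.1.1, says that a reduced quantization exists if and only if either $Y=\mathbb P^1$, or
$$\mathrm{ch}_2(Y)\in\mathbb Q\,c_1(L)^2\quad\text{and}\quad H^0(Y,\Omega_Y\otimes L)=0.$$
It is then unique. The solutions form seven infinite series and three exceptional cases, and we compute the levels and decide the existence of a conformal vector in each. A quantization in the literal sense exists exactly for the quadrics, the pure spinors in ten dimensions, the Cayley plane, and the smooth hyperplane section of the Cayley plane.

One can also keep the Veronese rings and give up homogeneity. Let $(Y,L)$ be a polarized manifold with finite or semisimple automorphism group. Theorem 5.1.1 says that its high Veronese rings are quantizable exactly when $\mathrm{ch}_2(Y)\in\mathbb Q\,c_1(L)^2$ and the generic stabilizer is finite. Allowing reduced quantizations adds the single case $Y=\mathbb P^1$.

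Section 2 collects definitions. Section 3 reduces the problem to linear conditions on an invariant bilinear form. The two theorems are proved in Sections 4 and 5.

Several ingredients have precedents on the *punctured* cone. Condition (4.5) below is an explicit form of the BRST anomaly condition of [GMS2] and [M, Section 6.3]. The class $\mathrm{ch}_2$ of flag varieties is studied in [AC, A+]. For pure spinors, the levels and the modified Sugawara vector were found by Berkovits and Nekrasov [BN, N], and $\beta\gamma$-systems on the cones over $\mathrm{Gr}(2,4)$ and the Cayley plane appear in [ELS]. Our concern is what happens at the vertex. There we rely on the work of Kumar [K] and Wahl [W2] on Gaussian maps.

## 2. Courant and vertex algebroids

**2.1. Conventions.** Throughout, $A$ is a finitely generated domain over $\mathbb C$. We write $\tau\subset\Omega(A)$ for the torsion submodule and put $\bar\Omega(A)=\Omega(A)/\tau$. A form lies in $\tau$ if and only if its contraction with every derivation is zero.

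We use the axioms in the form given by Bressler [Br]. In terms of vertex operations, $f*v=f_{(-1)}v$, $[u,v]=u_{(0)}v$ and $\langle u,v\rangle=u_{(1)}v$.

**Definition 2.2.** A *vertex algebroid* over $A$ is a vector space $B$ with a product $*:A\otimes B\to B$, a bracket, a symmetric pairing $B\otimes B\to A$, and linear maps $d:A\to B$ and $\pi:B\to\operatorname{Der}(A)$. We write $v(f)$ for $\pi(v)f$. It is required that $\pi$ preserve brackets, that $1*v=v$, $\pi d=0$, $\pi(f*v)=f\pi(v)$, and that

- (V1) $f*(g*v)=(fg)*v+v(f)*dg+v(g)*df$;
- (V2) $[u,[v,w]]=[[u,v],w]+[v,[u,w]]$;
- (V3) $[u,f*v]=u(f)*v+f*[u,v]$;
- (V4) $[u,v]+[v,u]=d\langle u,v\rangle$;
- (V5) $\langle f*u,v\rangle=f\langle u,v\rangle-u(v(f))$;
- (V6) $u(\langle v,w\rangle)=\langle[u,v],w\rangle+\langle v,[u,w]\rangle$;
- (V7) $d(fg)=f*dg+g*df$, $\ [v,df]=d(v(f))$, $\ \langle v,df\rangle=v(f)$.

We abbreviate $f*dg$ to $f\,dg$. The opposite product is $v\cdot f=v_{(-1)}f=f*v+d(v(f))$. From (V1), (V5) and (V7) one gets
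$$\langle u,v\cdot f\rangle=f\langle u,v\rangle+[u,v](f),\tag{2.1}$$
$$g*(v\cdot f)=v\cdot(gf)-f\,d(v(g)).\tag{2.2}$$

**Definition 2.3.** A vertex algebroid $B$ is a *quantization* over $A$ if the natural sequence (1.1) is exact. It is a *reduced quantization* if the same holds with $\bar\Omega(A)$ in place of $\Omega(A)$. Isomorphisms are required to be the identity on $A$.

The first notion is that of [M, Definition 3.5]. Both kinds of quantization localize to sheaves of vertex algebroids on the smooth locus; see [GMS1] and [M, Section 3.7.1].

**2.4. The radical.** Let $R\subset B$ be the radical of the pairing. By (V7), $\pi(R)=0$. Then (V4)–(V6) show that $R$ is an ideal, so $B/R$ is a vertex algebroid. In a quantization $R=\tau$, and $B/R$ is a reduced quantization. In a reduced quantization $R=0$.

**2.5. The push-out.** Let a Lie algebra $\mathfrak a$ act on $A$ by derivations, and let $\kappa$ be an invariant symmetric form on $\mathfrak a$. There is a vertex algebroid
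$$W^\kappa=\Omega(A)\oplus(A\otimes\mathfrak a)$$
in which $f*\xi=f\otimes\xi$, and in which $\mathfrak a$ has its own bracket and the pairing $\kappa$; see [GMS1, 1.10] and [M, Section 3.7.1].

The axioms express all operations among the elements $f\,dg$ and $f*\xi$ through these data. Hence a map from $\mathfrak a$ to a vertex algebroid $B$ that respects the action, the bracket and the pairing extends to a morphism $W^\kappa\to B$.

**2.6. The homological grading.** The theorem of [M] is stated for a graded Courant algebroid $\mathcal V^{\rm poiss}(A)^\bullet$, defined by means of a resolution of $A$ [M, Section 4]. Its component of degree 0 is $\mathcal V^{\rm poiss}(A)$. Its other components $M^n$ are the higher André–Quillen homology ($n>0$) and cohomology ($n<0$) modules of $A$.

The $M^n$ are supported on the singular locus, so they are torsion modules. For reasons of degree they act trivially on $A$ and commute with $\Omega(A)$. In particular $\tau$ is an ideal of $\mathcal V^{\rm poiss}(A)^\bullet$. The next lemma, a variant of [M, Section 5.2.1], lets us ignore this grading.

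**Lemma 2.6.1.** *The degree 0 part of a quantization of $\mathcal V^{\rm poiss}(A)^\bullet$ is a quantization over $A$. Taking the degree 0 part is a bijection from isomorphism classes of quantizations of $\mathcal V^{\rm poiss}(A)^\bullet/\tau$ to those of reduced quantizations over $A$.*

*Proof.* The first claim is clear. Let $B^\bullet$ quantize $\mathcal V^{\rm poiss}(A)^\bullet/\tau$. For $n\ne0$ we have $B^n=M^n$, and the operations with values in $B^n$ are the classical ones.

Take $m\in M^n$, $m'\in M^{-n}$ and $f\ne0$ with $fm'=0$. By (V5) and (V3), $f\langle m,m'\rangle=0$ and $f*[m,m']=0$. Since $A$, $\operatorname{Der}(A)$ and $\bar\Omega(A)$ are torsion-free, $\langle m,m'\rangle$ and $[m,m']$ vanish. The same argument applies in the classical algebroid.

Thus $B^\bullet$ is the semidirect sum of $B^0$ and the ideal $M=\bigoplus_{n\neq0} M^n$. This ideal lies in the radical, and $B^0$ acts on it through $\pi$. Conversely, such a semidirect sum is a vertex algebroid for any reduced quantization $B^0$, because each axiom with an argument in $M$ is its own classical counterpart. ∎

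## 3. Vertex algebroids over a graded algebra

**3.1. The level.** Let $A=\bigoplus_{n\ge0}A_n$ with $A_0=\mathbb C$. From now on, subscripts on modules refer to this grading. Let $E$ be the Euler derivation, and put
$$\mathfrak a=\operatorname{Der}(A)_0,\qquad K=\ker\big(\mathfrak a\otimes A\to\operatorname{Der}(A)\big).$$
The module $\Omega(A)$ lives in positive degrees, and $\Omega(A)_1=\bar\Omega(A)_1=dA_1$. In particular,
$$\omega=d(\iota_E\omega)\quad\text{for }\omega\in\Omega(A)_1.\tag{3.1}$$

**Lemma 3.1.1.** *In any quantization $B$, reduced or not, $\mathfrak a$ lifts to a Lie subalgebra on which the pairing is an invariant $\mathbb C$-valued form $\kappa$. This form depends only on the isomorphism class of $B$.*

*Proof.* Choose a lift $\tilde E$ of $E$ and put $D=[\tilde E,\cdot\,]$. On $\ker\pi$ and on $\operatorname{Der}(A)$, the operator $D$ is multiplication by the degree. It is thus invertible on $\ker\pi$, and so $\pi:\ker D\to\mathfrak a$ is bijective.

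By (V2), $\ker D$ is closed under the bracket. By (V6), the pairing on it takes values in $A_0$ and is invariant. Finally, $\kappa(\xi,\eta)$ is the constant term of the pairing of arbitrary lifts of $\xi$ and $\eta$, since forms have positive degree. ∎

We call $\kappa$ the *level* of $B$, and we identify $\mathfrak a$ with such a lift.

**3.2. A criterion.** Let $\kappa$ be any invariant symmetric form on $\mathfrak a$. For $r=\sum\xi_i\otimes f_i\in K$ and $\eta\in\mathfrak a$, put
$$\Theta_r(\eta)=\sum_i\big(\kappa(\eta,\xi_i)f_i+[\eta,\xi_i](f_i)\big)\in A.\tag{3.2}$$
Call $\kappa$ *admissible* if for each $r\in K$ there is $\theta_r\in\bar\Omega(A)$ with $\iota_\eta\theta_r=\Theta_r(\eta)$ for all $\eta\in\mathfrak a$.

**Proposition 3.2.1.** *Suppose that $\mathfrak a$ generates the $A$-module $\operatorname{Der}(A)$. Then the level is a bijection from isomorphism classes of reduced quantizations to admissible forms.*

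*Proof.* Let $B$ be a reduced quantization of level $\kappa$. For $r\in K$, the element $\theta_r=\sum\xi_i\cdot f_i$ lies in $\ker\pi=\bar\Omega(A)$, and (2.1) shows that $\kappa$ is admissible. The morphism $W^\kappa\to B$ is onto and $B$ has zero radical. Hence $B=W^\kappa/R$, where $R$ is the radical of $W^\kappa$. So $\kappa$ determines $B$.

Conversely, let $\kappa$ be admissible and put $B=W^\kappa/R$. The map $\pi$ is onto, and $R\cap\Omega(A)=\tau$. Given $r\in K$, lift $\theta_r$ to $\Omega(A)$ and set $w=\sum\xi_i\cdot f_i-\theta_r$. Then $\pi(w)=0$, and $w$ is orthogonal to $\mathfrak a$ by (2.1). By (V5) and (V7), $w\in R$. Therefore the kernel of $\pi$ on $B$ is $\bar\Omega(A)$. ∎

**3.3. Stabilizers.** A vector field $\zeta$ that vanishes at a point $p$ of a manifold acts on the tangent space at $p$ by $v(p)\mapsto[\zeta,v](p)$. Denote this operator by $\operatorname{ad}_p\zeta$.

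Suppose that $\sum f_i\xi_i=0$, and put $\zeta=\sum f_i(p)\xi_i$. Evaluating $[v,\sum f_i\xi_i]=0$ at $p$ gives
$$\operatorname{ad}_p\zeta=\sum_i\xi_i(p)\otimes d_pf_i.\tag{3.3}$$
Now let $r\in K$, let $p$ be a smooth point, and put $\zeta=r(p)$. If $\eta\in\mathfrak a$ vanishes at $p$, then (3.3) yields
$$\Theta_r(\eta)(p)=\kappa(\eta,\zeta)+\operatorname{tr}(\operatorname{ad}_p\eta\,\operatorname{ad}_p\zeta).\tag{3.4}$$

## 4. Quantization in the case of a highest weight orbit

**4.1. Set-up.** Let $G$ be a simply connected semisimple group. Write its Lie algebra as a sum of simple ideals, $\mathfrak g=\bigoplus_s\mathfrak g_s$, and fix a Cartan subalgebra $\mathfrak h$. The invariant form $(\,,)$ is normalized so that the long roots of each $\mathfrak g_s$ have square length 2. Simple roots are numbered as in Bourbaki. We write $V_\mu$ for the simple module of highest weight $\mu$, and we put $\mu_j=(\mu,\alpha_j^\vee)$ and $C(\mu)=(\mu,\mu+2\rho)$.

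Fix a dominant weight $\lambda\ne0$. It gives a decomposition $\mathfrak g=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u$, where the set $\Delta_{\mathfrak u}$ of roots of $\mathfrak u$ consists of the $\beta\in\Delta$ with $(\lambda,\beta)>0$. Let $P$ be the parabolic subgroup with Lie algebra $\mathfrak p=\mathfrak u^-\oplus\mathfrak l$. Let $L$ be the ample line bundle on $Y=G/P$ with $H^0(Y,L)=V_\lambda$, and put
$$A=\bigoplus_{n\ge0}H^0(Y,L^n)=\bigoplus_{n\ge0}V_{n\lambda}.$$
The cone $X=\operatorname{Spec}A$ is normal, and $\check X=X\setminus0$ is a single $G$-orbit.

We make two harmless assumptions.

* We exclude $(Y,L)=(\mathbb P^n,\mathcal O(1))$. In that case $A$ is a polynomial ring and has a unique quantization [GMS1].
* We assume that $\mathfrak g=H^0(Y,\mathcal T_Y)$, which can be arranged without changing $(Y,L)$. By [D], this means that $\lambda$ is nonzero on every $\mathfrak g_s$, and that no factor is of the form $(B_n,N\omega_n)$ or $(C_n,N\omega_1)$ with $n\ge2$, or $(G_2,N\omega_1)$.

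Then $\mathfrak a=\mathfrak g\oplus\mathbb CE$. An invariant form $\kappa$ on $\mathfrak a$ is given by numbers $k_s$ and $\ell$, where $\kappa=k_s(\,,)$ on $\mathfrak g_s$ and $\kappa(E,E)=\ell$.

**Theorem 4.1.1.**

*(a) A reduced quantization over $A$ exists if and only if either $Y=\mathbb P^1$, or*
$$\mathrm{ch}_2(Y)\in\mathbb Q\,c_1(L)^2\subset H^4(Y,\mathbb Q)\quad\text{and}\quad H^0(Y,\Omega_Y\otimes L)=0.\tag{4.1}$$
*It is then unique up to isomorphism.*

*(b) Up to isomorphism of $(Y,L)$, the cases in (a) and their levels are as follows; all $k_s$ are equal to $k$.*

| $Y$ | $\mathfrak g,\ \lambda$ | $k$ | $\ell$ |
|---|---|---|---|
| rational normal curve, $N\ge2$ | $sl_2,\ N\omega_1$ | $-N-2$ | $2/N$ |
| $(\mathbb P^1)^m$, $m\ge2$ | $sl_2^{\oplus m},\ \rho$ | $-2$ | $0$ |
| quadric $Q^m$, $m\ge3$ | $so_{m+2}$, vector | $-2$ | $2-m$ |
| $\mathrm{Gr}(m,2m)$, $m\ge3$ | $sl_{2m},\ \omega_m$ | $-m$ | $-2$ |
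| $\mathrm{LG}(m,2m)$, $m\ge3$ | $sp_{2m},\ \omega_m$ | $-1-m/2$ | $-1$ |
| $\mathrm{IG}(2m,6m-2)$, $m\ge2$ | $sp_{6m-2},\ \omega_{2m}$ | $-2m$ | $-1$ |
| $\mathrm{OG}^+(m,2m)$, $m\ge5$ | $so_{2m},\ \omega_m$ | $2-m$ | $-4$ |
| $F_4/P_4$ | $F_4,\ \omega_4$ | $-4$ | $-5$ |
| $E_6/P_1$ | $E_6,\ \omega_1$ | $-4$ | $-6$ |
| $E_7/P_7$ | $E_7,\ \omega_7$ | $-6$ | $-8$ |

*(c) A quantization over $A$ exists if and only if $Y\subset\mathbb P(V_\lambda^*)$ is a quadric hypersurface, $\mathrm{OG}^+(5,10)\subset\mathbb P^{15}$, $F_4/P_4\subset\mathbb P^{25}$ or $E_6/P_1\subset\mathbb P^{26}$. It is then unique up to isomorphism.*

*(d) In every row of the table but the second, the enveloping vertex algebra of the reduced quantization has a conformal vector of central charge $2\dim X$ that induces its conformal grading. In the second row no conformal vector induces this grading.*

In the cases listed in (c) we shall find that $\tau=0$. By Lemma 2.6.1, therefore, (c) also holds for $\mathcal V^{\rm poiss}(A)^\bullet$, and (a) holds for $\mathcal V^{\rm poiss}(A)^\bullet/\tau$.

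In the first row, the identity matrix of $gl_2$ acts as $NE$, so we recover the levels $(-N-2,N)$ of [M]. The central charge in that row is 4; the value printed in [M] is 2.

**4.2. Proof.**

**4.2.1. Multiplicities.** We recall a standard formula; cf. [PRV]. Let $\mathsf e_j,\mathsf f_j$ be the Chevalley generators. For a finite-dimensional $P$-module $F$, let $H^0(F,n)$ be the space of sections of the associated bundle twisted by $L^n$. Frobenius reciprocity and the presentation of $V_\mu$ over the negative Borel subalgebra give, functorially in $F$,
$$\operatorname{Hom}_G(V_\mu,H^0(F,n))=\{v\in F\text{ of weight }\mu-n\lambda:\ \mathsf f_j^{\mu_j+1}v=0\text{ for all }j\}.\tag{4.2}$$
Suppose that $F$ lies in a $G$-module and that $n\ge0$. For a nonzero $v$ of weight $\mu-n\lambda$, $sl_2$-theory shows that the dominance of $\mu$ and the equations in (4.2) are together equivalent to
$$\mathsf e_j^{\,n\lambda_j+1}v=0\quad\text{for all }j.\tag{4.3}$$
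The bundles $\mathcal T_Y$ and $\Omega_Y$ correspond to $F=\mathfrak g/\mathfrak p$ and $F=\mathfrak u^-\subset\mathfrak g$.

**4.2.2. Vector fields and forms.** We first show that $\mathfrak a$ generates $\operatorname{Der}(A)$, so that Proposition 3.2.1 applies. By normality there are exact sequences
$$0\to A_nE\to\operatorname{Der}(A)_n\to H^0(Y,\mathcal T_Y\otimes L^n).$$

Let $n<0$. Wahl's theorem [W1] says that $H^0(Y,\mathcal T_Y\otimes L'^{-1})=0$ for ample $L'$, unless $(Y,L')$ is $(\mathbb P^d,\mathcal O(1))$ or $(\mathbb P^1,\mathcal O(2))$. This leaves only the conic. For the conic, $\operatorname{Der}(A)=\operatorname{Der}(\mathbb C[y_1,y_2])^{\pm1}$, which has no negative part either.

Let $n\ge1$. We claim that $\mathfrak g\otimes A_n=H^0(\mathfrak g,n)$ maps onto $H^0(\mathfrak g/\mathfrak p,n)$. By (4.2) we must show the following. If $v$ is a root vector for $\gamma\in\Delta_{\mathfrak u}$, if $\mu=n\lambda+\gamma$ is dominant, and if $\mathsf f_j^{\mu_j+1}v\in\mathfrak p$, then $\mathsf f_j^{\mu_j+1}v=0$.

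If $\lambda_j=0$, this holds because $\mathsf f_j$ preserves $\mathfrak u$. Let $\lambda_j\ge1$, and let $\gamma-a\alpha_j,\dots,\gamma+b\alpha_j$ be the string through $\gamma$. Then $\mu_j=n\lambda_j+a-b$. If $\mathsf f_j^{\mu_j+1}v\ne0$, then $a\ge\mu_j+1\ge1$ and $b\ge n\lambda_j+1\ge2$. Such a string occurs only in $G_2$, with $j=1$, $\gamma=\alpha_1+\alpha_2$ and $\mu_1=0$. Then $\mathsf f_1v\in\mathfrak p$ forces $\lambda_2=0$, a case that we have excluded. This proves the claim.

Next put $\check\Omega=\Gamma(\check X,\Omega_{\check X})$, so that $\bar\Omega(A)\subset\check\Omega$. Contraction with $E$ gives
$$\check\Omega_n=dA_n\oplus H^0(Y,\Omega_Y\otimes L^n)\qquad(n\ge1).$$
We have $\check\Omega_n=0$ for $n\le0$, since $Y$ has no nonzero global 1-forms and $L$ has no algebraic connection.

Kumar's theorem [K] concerns ample line bundles $L',L''$ on $G/P$. It says that the Gaussian map $\sum x_i\otimes y_i\mapsto\sum x_i\,dy_i$, defined on the kernel of the multiplication $H^0(L')\otimes H^0(L'')\to H^0(L'\otimes L'')$, is onto $H^0(\Omega_Y\otimes L'\otimes L'')$. Taking $L'=L^{n-1}$ and $L''=L$, we obtain
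$$\bar\Omega(A)_n=\check\Omega_n\quad(n\ge2),\qquad\check\Omega_1=\bar\Omega(A)_1\oplus H^0(Y,\Omega_Y\otimes L).\tag{4.4}$$

**4.2.3. The condition away from the vertex.** The map $\mathfrak a\otimes\mathcal O\to\mathcal T$ is onto over $\check X$. So $\Theta_r$ comes from a form $\theta_r\in\check\Omega$, necessarily unique, if and only if at each point of $\check X$ it kills the stabilizer of that point.

By equivariance it suffices to consider one point $p$ over the base point of $Y$, and all $r$. The stabilizer of $p$ is $\mathfrak a_p=\{\xi-\lambda(\xi)E:\xi\in\mathfrak p\}\cong\mathfrak p$. Each of its elements has the form $r(p)$, since $X$ is affine. By (3.4), all the $\theta_r\in\check\Omega$ exist if and only if the invariant form $\kappa(\eta,\zeta)+\operatorname{tr}(\operatorname{ad}_p\eta\operatorname{ad}_p\zeta)$ vanishes on $\mathfrak a_p$.

An invariant symmetric form on $\mathfrak p$ is determined by its restriction to $\mathfrak h$. Indeed, $\mathfrak u^-$ lies in its kernel for reasons of weight, and $\mathfrak l$ is reductive. The nonzero weights of $T_pX$ are the elements of $\Delta_{\mathfrak u}$. So the condition reads
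$$\sum_sk_s(h_s,h_s)+\ell\,\lambda(h)^2=-\sum_{\beta\in\Delta_{\mathfrak u}}\beta(h)^2\qquad\Big(h=\sum_s h_s\in\mathfrak h\Big).\tag{4.5}$$
By Borel's description of cohomology, $H^4(Y,\mathbb C)$ embeds in the quotient of $S^2\mathfrak h^*$ by the Weyl group invariants. Hence (4.5) has a solution if and only if the first condition in (4.1) holds.

Put $t_s=k_s+h_s^\vee$, where $h_s^\vee$ is the dual Coxeter number of $\mathfrak g_s$. Since $\sum_{\beta>0}\beta(h)^2=\sum_sh_s^\vee(h_s,h_s)$, equation (4.5) becomes
$$\sum_st_s(h_s,h_s)+\ell\,\lambda(h)^2=\sum_{\alpha\in\Delta^+_{\mathfrak l}}\alpha(h)^2.\tag{4.6}$$
We identify $\mathfrak h$ with $\mathfrak h^*$ and solve it.

(i) Suppose that $\mathfrak g$ is not simple. The cross terms between two factors give $\ell=0$. The component of $\lambda$ in $\mathfrak g_s$ is central in $\mathfrak l$, and substituting it gives $t_s=0$. Hence $\mathfrak l=\mathfrak h$.

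(ii) Suppose that $\mathfrak g$ is simple and $P$ is not maximal. Substituting a nonzero real $h$ in the centre of $\mathfrak l$ with $\lambda(h)=0$ gives $t=0$. Then $h=\lambda$ gives $\ell=0$, and again $\mathfrak l=\mathfrak h$.

(iii) Suppose that $\mathfrak g$ is simple and $P$ is maximal. Then $\mathfrak h$ is the sum of $\mathbb C\lambda$ and the Cartan subalgebras of the simple factors $\mathfrak m$ of $\mathfrak l$. This sum is orthogonal for all the forms in (4.6). So (4.6) says that $t=-\ell(\lambda,\lambda)$ and that
$$t=\tfrac12h^\vee_{\mathfrak m}(\vartheta_{\mathfrak m},\vartheta_{\mathfrak m})\quad\text{for every }\mathfrak m,\tag{4.7}$$
where $\vartheta_{\mathfrak m}$ is the highest root of $\mathfrak m$.

In every solution, then, the $t_s$ have a common value $t$, and
$$t=-\ell\,(\lambda,\lambda).\tag{4.8}$$
If $Y\ne\mathbb P^1$, there is at most one solution, and it has $t\ge0$. If $Y=\mathbb P^1$, then $t$ is arbitrary.

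**4.2.4. The condition at the vertex; proof of (a).** Let $\kappa$ solve (4.5). The map $\theta:K\to\check\Omega$ is $G$-equivariant and preserves degrees, and $K_0=0$. By (4.4), $\kappa$ is admissible if and only if $\theta(K_1)\subset dA_1$. This is automatic when $H^0(Y,\Omega_Y\otimes L)=0$.

Suppose instead that $H^0(Y,\Omega_Y\otimes L)\ne0$. The inclusion $\mathfrak u^-\subset\mathfrak g$ embeds this space in $\mathfrak g\otimes A_1$. The image lies in $K_1$, because $\mathfrak u^-\subset\mathfrak a_p$. Choose in the image a simple submodule $V_\mu\subset\mathfrak g_s\otimes A_1$. By (4.2), $\mu=\lambda-\beta$ with $\beta\in\Delta_{\mathfrak u}$, so $C(\mu)<C(\lambda)$.

Let $J_a$ and $J^a$ be dual bases of $\mathfrak g$, and put $\mathsf S=\sum J_a\otimes J^a$. Identify $\mathfrak g\otimes A_1$ with $\operatorname{Hom}(\mathfrak g,A_1)$ by means of $(\,,)$. Then $\mathsf S(\xi\otimes f)$ is the map $\eta\mapsto[\xi,\eta](f)$. On $V_\mu$, the operator $\mathsf S$ acts by $\frac12(C(\mu)-C(\lambda))-h_s^\vee$. So for $r\in V_\mu$, formula (3.2) gives
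$$\Theta_r|_{\mathfrak g}=(k_s-\mathsf S)r=\big(t+\tfrac12(C(\lambda)-C(\mu))\big)r,\qquad\Theta_r(E)=0.$$
By (3.1), $\theta_r$ lies in $dA_1$ only if it is zero. Admissibility therefore requires
$$t=\tfrac12(C(\mu)-C(\lambda))<0.\tag{4.9}$$
By 4.2.3 this is impossible unless $Y=\mathbb P^1$.

For $Y=\mathbb P^1$ and $L=\mathcal O(N)$, we have $H^0(Y,\Omega_Y\otimes L)=V_{N-2}$. This module occurs exactly once in $\mathfrak a\otimes A_1$. So (4.9), which here reads $t=-N$, is also sufficient. Proposition 3.2.1 now gives (a).

**4.2.5. The list; proof of (b).** We have just obtained the first row. Let $Y\ne\mathbb P^1$, and suppose that (4.5) is solvable. By (4.3), $H^0(Y,\Omega_Y\otimes L)\ne0$ if and only if some $\beta\in\Delta_{\mathfrak u}$ satisfies
$$\beta-(\lambda_j+1)\alpha_j\notin\Delta\cup\{0\}\quad\text{for all }j.\tag{4.10}$$
If some $\lambda_i\ge2$, then $\beta=\alpha_i$ does. By 4.2.3, there remain the weight $\lambda=\rho$ and the fundamental weights of simple Lie algebras.

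Let $\lambda=\rho$. The sum of two adjacent simple roots satisfies (4.10), and a simple root does not. So (4.1) holds exactly when $\mathfrak g=sl_2^{\oplus m}$, and then $t=\ell=0$.

Let $\lambda=\omega_i$, and grade $\mathfrak g$ by the coefficient of $\alpha_i$. Each nonzero component of degree $d>0$ is a simple $\mathfrak l$-module; let $\beta_d$ be its lowest root. Condition (4.10) says that $\beta=\beta_d$ for some $d$ and that $\beta_d-2\alpha_i\notin\Delta$. It fails for $\beta_1=\alpha_i$.

Suppose that $\alpha_i$ is long. The $\alpha_i$-strings through roots other than $\pm\alpha_i$ have at most two elements, so $\beta_2$ satisfies (4.10) if it exists. Thus $H^0(Y,\Omega_Y\otimes L)=0$ exactly when $\alpha_i$ has coefficient 1 in the highest root. These cases are the Grassmannians, the quadrics, the Lagrangian Grassmannians, the spinor varieties, $E_6/P_1$ and $E_7/P_7$. In all of them $[\mathfrak l,\mathfrak l]$ is simple, except for $\mathrm{Gr}(i,n)$ with $1<i<n-1$. There (4.7) requires $t=i=n-i$.

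Suppose that $\alpha_i$ is short. Three cases are not excluded in 4.1.

* For $(C_n,\omega_i)$ with $1<i<n$, the top degree is 2. Here $\beta_2=2\varepsilon_i$, and $\beta_2-2\alpha_i=2\varepsilon_{i+1}$ is a root. So (4.10) has no solution. Condition (4.7) reads $t=i/2=n-i+1$, that is, $i=2m$ and $n=3m-1$.
* For $(F_4,\omega_4)$, the top degree is 2. Here $\beta_2=\alpha_2+2\alpha_3+2\alpha_4$, and $\alpha_2+2\alpha_3$ is a root. So (4.10) has no solution. The only $\mathfrak m$ is $B_3$, and $t=5$.
* For $(F_4,\omega_3)$, condition (4.7) requires both $t=3$ and $t=1$, which is impossible.

This gives the list. In rows 3–10, (4.7) gives $t=m-2,\ m,\ m/2,\ m,\ m,\ 5,\ 8,\ 12$. The levels follow from $k=t-h^\vee$ and (4.8).

**4.2.6. Torsion as an obstruction.** Let $B$ be a quantization, reduced or not. By 2.4, the pair $(Y,L)$ and the level of $B$ are in the table.

The operator $\mathsf S$ acts by $(\lambda,\lambda)$ on the quotient $A_2=V_{2\lambda}$ of $A_1\otimes A_1$. Hence, for $x\in A_1$, the derivation $\sum_a(J^ax)J_a-(\lambda,\lambda)xE$ is zero. The corresponding element of $B$ is then a form of degree 1. We compute it from (2.1), (3.1) and (4.8):
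$$\sum_aJ_a\cdot(J^ax)-(\lambda,\lambda)\,E\cdot x=t\,dx.\tag{4.11}$$
This is a relation of Knizhnik–Zamolodchikov type [KZ].

The map $\delta:x\otimes y\mapsto x\,dy$ identifies $\Omega(A)_2$ with the quotient of $A_1\otimes A_1$ by the quadratic equations of $X$. These are symmetric tensors, so $\delta$ is injective on $\Lambda^2A_1$.

**Lemma.** *Suppose that $B$ is a quantization, and that $V_\nu\subset\Lambda^2A_1$, where $2\lambda-\nu$ is not a root. Then $t+\frac12(C(2\lambda)-C(\nu))=0$.*

*Proof.* We have $\nu\neq2\lambda$, so by (4.2) the module $V_\nu$ does not occur in $\check\Omega_2$. Hence $\delta(w)$ is a nonzero torsion form for every nonzero $w=\sum x_i\otimes y_i\in V_\nu$. Since $w$ is skew, it follows that $\sum y_i\,\xi(x_i)=0$ for all $\xi\in\mathfrak a$.

Put $x=x_i$ in (4.11), apply $y_i*$, and sum over $i$. When we expand by (2.2), the terms of the form $v\cdot(gf)$ add up to zero. What remains is
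$$-\delta(\mathsf Sw)+(\lambda,\lambda)\,\delta(w)=-t\,\delta(w).$$
On $V_\nu$, the operator $(\lambda,\lambda)-\mathsf S$ acts by $\frac12(C(2\lambda)-C(\nu))$. ∎

For the rational normal curve with $N\ge3$, take $V_{2N-6}\subset\Lambda^2V_N$. In the usual coordinates, its image in $\Omega(A_N)$ is generated by
$$x_0\,dx_3-3x_1\,dx_2+3x_2\,dx_1-x_3\,dx_0.$$
The number in the lemma is $-N+(6N-6)\ne0$. So there is no quantization.

In the other rows $t\ge0$ and $C(\nu)<C(2\lambda)$. The mere existence of $V_\nu$ as in the lemma therefore rules out a quantization. To find $V_\nu$, choose a Dynkin subdiagram as follows, and let $\mathfrak m\subset\mathfrak g$ be the corresponding semisimple subalgebra.

| $Y$ | $\mathfrak m$ and the restriction of $\lambda$ |
|---|---|
| $(\mathbb P^1)^m$, $m\ge3$ | $sl_2^{\oplus3},\ \rho$ |
| $\mathrm{Gr}(m,2m)$, $m\ge3$ | $sl_6,\ \omega_3$ |
| $\mathrm{LG}(m,2m)$, $m\ge3$ | $sp_6,\ \omega_3$ |
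| $\mathrm{IG}(2m,6m-2)$, $m\ge2$ | $sp_{2m+4},\ \omega_3$ |
| $\mathrm{OG}^+(m,2m)$, $m\ge6$ | $so_{12},\ \omega_6$ |
| $E_7/P_7$ | $E_7,\ \omega_7$ |

Let $V'\subset V_\lambda$ be the $\mathfrak m$-module generated by the highest weight vector. In each case $V'$ is symplectic, so $\Lambda^2V'$ contains a nonzero $\mathfrak m$-invariant vector $w$. The $\mathsf e_j$ outside the subdiagram kill $V'$. Hence $w$ is a highest weight vector for $\mathfrak g$, of some weight $\nu$.

The difference $2\lambda-\nu$ lies in the root lattice of $\mathfrak m$, and it restricts to twice the highest weight of $V'$. In none of the six cases is this a root. We have thus eliminated every case not named in (c).

**4.2.7. The torsion-free cases; proof of (c).** By (a) and (b), it remains to show that $\tau=0$ in the cases named in (c).

Consider $\mathrm{OG}^+(5,10)$ and $E_6/P_1$. Here $V_\lambda$ is minuscule, so every $\mathsf e_j^2$ kills it. As an $\mathfrak l$-module it has three simple components: $16=1+10+5$ and $27=1+16+10$. By (4.3), $A_n\otimes A_1$ has three simple components for every $n\ge1$.

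The surjection $A_n\otimes A_1\to\Omega(A)_{n+1}$ is not injective, because $X$ has quadratic equations. So $\Omega(A)_{n+1}$ has at most two simple components. Its quotient $\bar\Omega(A)_{n+1}$ has at least two: it contains $dA_{n+1}$, and also nonzero forms $f(x\,dy-y\,dx)$, which $\iota_E$ kills. Hence $\tau=0$.

In the other cases $A=A'/(h)$. For a quadric, $A'$ is a polynomial ring. For $F_4/P_4$, which is a hyperplane section of $E_6/P_1$, we take for $A'$ the ring of the latter. In both cases $\Omega(A')$ has depth at least 2 at the vertex. For $E_6$ this holds because, by the last paragraph and (4.4), $\Omega(A')$ is the module of all forms on the punctured cone. In the exact sequence
$$0\to A\xrightarrow{\,dh\,}\Omega(A')/h\,\Omega(A')\to\Omega(A)\to0,$$
the first term has depth at least 2 and the second has depth at least 1. So $\Omega(A)$ has depth at least 1. Since $\tau$ is supported at the vertex, $\tau=0$.

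**4.2.8. Conformal structure; proof of (d).** Let $U$ be the enveloping vertex algebra of the reduced quantization, and let $\partial$ be its translation operator. The algebra $U$ contains $A\oplus B$ [GMS1, LY] and is generated by $\mathfrak a$ and $A_1$.

Outside the second row, $\mathfrak g$ is simple, $P$ is maximal, and $t,\ell\ne0$. Put
$$\mathsf L=\frac1{2t}\sum_aJ_{a(-1)}J^a+\frac1{2\ell}E_{(-1)}E+b\,\partial E,\qquad b=\frac{(\lambda,\rho)}t.$$
This is a conformal vector of the affine vertex algebra of $(\mathfrak a,\kappa)$. Its central charge is $c=k\dim\mathfrak g/t+1-12b^2\ell$. For $x\in A_1$, (4.8) and (4.11) give
$$\mathsf L_{(0)}x=\frac1t\sum_aJ_a\cdot(J^ax)+\frac1\ell E\cdot x=dx,\qquad\mathsf L_{(1)}x=\Big(\frac{C(\lambda)}{2t}+\frac1{2\ell}-b\Big)x=0.$$
Thus on the generators of $U$, the operator $\mathsf L_{(0)}$ is $\partial$ and $\mathsf L_{(1)}$ is the conformal weight. By the commutator formula, the same holds on all of $U$.

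To compute $c$, apply the strange formula to $\mathfrak g$ and to each simple factor of $\mathfrak l$. Together with (4.7), it gives
$$12(\rho,\rho)=h^\vee\dim\mathfrak g,\qquad12(\rho_{\mathfrak l},\rho_{\mathfrak l})=t\dim[\mathfrak l,\mathfrak l].$$
Since $\rho_{\mathfrak l}$ is the orthogonal projection of $\rho$ to $\lambda^\perp$,
$$c=\dim\mathfrak g+1-\frac{12}t\Big((\rho,\rho)-\frac{(\lambda,\rho)^2}{(\lambda,\lambda)}\Big)=\dim\mathfrak g+1-\dim[\mathfrak l,\mathfrak l]=2\dim X.$$

In the second row, grade $U$ by the eigenvalues of $E_{(0)}$. The part of degree 0 is generated by $\mathfrak a$, and $E$ is central in it because $\ell=0$. So for every $\mathsf L\in U$, the degree 0 component of $\mathsf L_{(1)}E$ vanishes. In particular $\mathsf L_{(1)}E\ne E$. This completes the proof of Theorem 4.1.1. ∎

## 5. Veronese rings of other manifolds

**5.1. Set-up.** Now let $Y$ be any connected projective manifold of positive dimension, and let $L$ be an ample line bundle. Let $\mathfrak g$ be the Lie algebra of the vector fields on $Y$ that lift to $L$. It is the Lie algebra of a linear algebraic group, so it is zero if $Y$ is not uniruled. The $N$-th Veronese ring is
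$$A=\bigoplus_{n\ge0}H^0(Y,L^{nN}).$$

**Theorem 5.1.1.** *Assume that $\mathfrak g$ is semisimple or zero. For all sufficiently large $N$, a quantization over $A$ exists if and only if*

*(1) $\mathrm{ch}_2(Y)\in\mathbb Q\,c_1(L)^2$, and*

*(2) the map $\mathfrak g\to T_yY$ is injective for general $y\in Y$.*

*For such $N$, a reduced quantization exists in exactly one further case, $Y=\mathbb P^1$.*

For example, (1) and (2) hold for all curves of positive genus, all surfaces that are not uniruled, and all abelian varieties. We make no claim here about uniqueness, or about other $\mathfrak g$.

**5.2. Proof.** The case $Y=\mathbb P^1$ is covered by Theorem 4.1.1, so let $Y\ne\mathbb P^1$. By 2.4 it suffices to prove two things: a reduced quantization forces (1) and (2), and (1) and (2) yield a quantization.

We keep the notation $\check X$ and $\check\Omega$. Let $\mathcal E$ be the Atiyah bundle of $L^N$. It is an extension of $\mathcal T_Y$ by $\mathcal O_Y$, and as a vector bundle it does not depend on $N$. We have $\mathfrak a=\mathfrak g\oplus\mathbb CE$ and
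$$\operatorname{Der}(A)_n=H^0(Y,\mathcal E\otimes L^{nN}),\qquad\check\Omega_n=H^0(Y,\mathcal E^*\otimes L^{nN}).$$
For large $N$ the following hold.

(i) $\operatorname{Der}(A)_n=0$ for $n<0$, and $H^1(Y,\mathcal E^*\otimes L^{nN})=0$ for $n>0$. This is Serre vanishing and duality.

(ii) $\bar\Omega(A)_n=\check\Omega_n$ for $n\ge2$. Indeed, let $\mathcal I$ be the ideal of the diagonal in $Y\times Y$. Fujita vanishing gives $H^1(\mathcal I^2\otimes(L^a\boxtimes L^b))=0$ for all $a,b\ge N$, so the Gaussian maps are onto.

(iii) $\tau=\tau_2$. This is due to Wahl [W2]; see also [GR]. For a projectively normal $Y\subset\mathbb P$ one has $\tau_n\cong H^1(\mathbb P,\mathcal I_Y^2(n))$, and this group vanishes for all $n\ge3$ if the embedding is sufficiently ample.

**5.2.1. Necessity of (2).** Let $\mathcal K$ be the kernel of $\mathfrak g\otimes\mathcal O_Y\to\mathcal T_Y$. Projection along $E$ identifies $K_1$ with $H^0(Y,\mathcal K\otimes L^N)$.

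Suppose that there is a reduced quantization, of level $\kappa$. For $r=\sum\xi_i\otimes f_i\in K_1$, (2.1) and (3.1) give $\sum\xi_i\cdot f_i=dg_r$, where $g_r=\sum\kappa(E,\xi_i)f_i$. Let $\varphi$ be a rational function on $Y$ with $\varphi r\in K_1$. We localize and compare the equations for $r$ and $\varphi r$ by means of (2.2). The result is
$$g_r\,d\varphi=\sum_if_i\,d(\xi_i\varphi).\tag{5.1}$$

Let $y$ be a point where $\mathfrak g\to T_yY$ has maximal rank, and let $\mathfrak g_y$ be its stabilizer. For large $N$ we can write $L^N=L'\otimes L''$, with $\mathcal K\otimes L'$ globally generated and $L''$ very ample. So both the value of $r$ at $y$ and $d_y\varphi$ can be prescribed. Then (5.1) shows that $\mathfrak g_y$ acts on $T_yY$ by scalars.

Suppose that these scalars vanish at all such $y$. By (3.3), $\mathcal K$ is then generically stable under differentiation of the coefficients. So it is generically $\mathfrak k\otimes\mathcal O_Y$ for a subspace $\mathfrak k\subset\mathfrak g$. The fields in $\mathfrak k$ vanish identically, so $\mathfrak k=0$ and (2) holds.

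Otherwise, for some such $y$, there is $\zeta\in\mathfrak g_y$ whose linear part is the Euler field of $T_yY$. By (3.3), $\mathfrak g\to T_yY$ is onto. Filter $\mathfrak g$ by the order of vanishing at $y$. On the quotient of order $j$, the operator $\operatorname{ad}\zeta$ acts by $j-1$. The quotient of order 1 consists of scalars, so the eigenvalue 0 has multiplicity one. Hence $\mathfrak g$ has rank 1 and equals $sl_2$. The eigenvalue $-1$ then has multiplicity one as well, so $\dim Y=1$. Thus $Y=\mathbb P^1$, contrary to our assumption.

**5.2.2. Sheaves on the punctured cone; necessity of (1).** We recall the gluing construction of [GMS1, Sections 5–7]. Cover a manifold by affine open sets $Z_i$, each with a frame of commuting vector fields. Let $\mathcal B^i$ be the quantization on $Z_i$ in which the frame lifts to elements with zero brackets and pairings.

Suppose that two frames are related by $\partial'_a=\sum_p\phi_{ap}\partial_p$, and let $\omega'_b$ be the coframe dual to $\partial'_b$. The two algebroids are compared by the map
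$$\partial'_a\mapsto\sum_p\partial_p\cdot\phi_{ap}+\frac12\sum_{b,p,q}\partial_q(\phi_{ap})\,\partial_p(\phi_{bq})\,\omega'_b.\tag{5.2}$$
These maps fail to satisfy the cocycle condition by 2-forms $\alpha_{ijk}$, and fail to preserve brackets by 3-forms $\beta_{ij}$. Up to constant factors,
$$\alpha_{ijk}=\operatorname{tr}(\phi_{ij}^{-1}d\phi_{ij}\wedge d\phi_{jk}\,\phi_{jk}^{-1}),\qquad\beta_{ij}=\operatorname{tr}\big((d\phi_{ij}\,\phi_{ij}^{-1})^3\big).$$
The pair $(\alpha,\beta)$ is a cocycle in the Čech–de Rham complex of forms of degree $\ge2$, and it represents a nonzero multiple of $\mathrm{ch}_2$.

The global quantizations are obtained from the cochains $(F_{ij},H_i)$ whose coboundary cancels $(\alpha,\beta)$. One twists the bracket of $\mathcal B^i$ by the closed 3-form $H_i$, and composes (5.2) with $v\mapsto v+\iota_vF_{ij}$.

We apply this to $\check X$. Take $Z_i=U_i\times\mathbb C^*$, where the $U_i$ cover $Y$ and $z_i$ is the fibre coordinate. Use a commuting frame on $U_i$ together with $E$. The transition matrices are block triangular, and their diagonal blocks are those of $Y$ and 1. So $(\alpha,\beta)$ is the pull-back of the cocycle of $Y$. Moreover, (5.2) matches the distinguished lifts $E_i\in\mathcal B^i$ of $E$, because the corresponding row of $\phi$ is constant. Thus, with a suitable sign convention, a global lift of $E$ is a family $E_i+\omega_i$ with
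$$\omega_j-\omega_i=\iota_EF_{ij}.\tag{5.3}$$

Suppose that $A$ has a reduced quantization. Localization and Lemma 3.1.1 give such $F_{ij}$ and $\omega_i$, with $2\iota_E\omega_i=\kappa(E,E)$ a constant. This equation, (5.3) and $\check\delta F=-\alpha$ persist when we take components of degree 0. So we may assume that all the forms are $\mathbb C^*$-invariant.

Then $a_{ij}=\omega_j-\omega_i$ is a cocycle of forms on $Y$, cohomologous to $\frac12\kappa(E,E)\,d\log(z_j/z_i)$. By (5.3), $F_{ij}-d\log z_i\wedge a_{ij}$ is also a form on $Y$. Hence $-\alpha$ is cohomologous on $Y$ to $d\log(z_j/z_i)\wedge a_{jk}$. So $\mathrm{ch}_2(Y)$ is a multiple of $c_1(L)^2$ in $H^2(Y,\Omega^2_Y)$, which is (1).

**5.2.3. Construction of a reduced quantization.** Assume (1) and (2). By Hodge theory, the cohomology of the truncated Čech–de Rham complex of $Y$ embeds in $H^*(Y,\mathbb C)$. The closed forms $d\log z_i\wedge d\log z_j$ have Čech coboundary $d\log(z_j/z_i)\wedge d\log(z_k/z_j)$. So (1) allows us to take $H_i$ from $Y$ and
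$$F_{ij}=F'_{ij}+\sigma\,d\log z_i\wedge d\log z_j,$$
with $F'_{ij}$ from $Y$ and $\sigma\in\mathbb C$.

By (5.3), $\tilde E=E_i+\sigma\,d\log z_i$ is a global section of the resulting sheaf. The derivation $[\tilde E,\cdot\,]$ kills the lifts of the frames. It therefore splits the direct image of the sheaf on $Y$ into eigensheaves $\mathcal B_n$, with exact sequences
$$0\to\mathcal E^*\otimes L^{nN}\to\mathcal B_n\to\mathcal E\otimes L^{nN}\to0.$$
By (i), these remain exact on global sections for $n\ge1$.

For $n=0$, let $\epsilon:\mathfrak a\to H^1(Y,\mathcal E^*)$ be the connecting map. Taking brackets of local lifts gives
$$\epsilon[\xi,\eta]=\mathrm{Lie}_\xi\,\epsilon(\eta)-\mathrm{Lie}_\eta\,\epsilon(\xi)+d\,\iota_\eta\epsilon(\xi).$$
By Hodge theory, $d$ kills $H^1(Y,\mathcal O_Y)$, and $\mathfrak g$ acts trivially on $H^1(Y,\mathcal O_Y)$ and $H^1(Y,\Omega_Y)$. Being semisimple, $\mathfrak g$ then acts trivially on $H^1(Y,\mathcal E^*)$. So $\epsilon$ vanishes on $[\mathfrak g,\mathfrak g]=\mathfrak g$.

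The pairing on $\Gamma(\mathcal B_0)$ takes constant values, so $\Gamma(\mathcal B_0)$ is a finite-dimensional Lie algebra. By Levi's theorem, $\mathfrak g$ lifts to a subalgebra of it. Together with $\tilde E$, this gives a copy $B_0$ of $\mathfrak a$.

By (2), $K=0$. So the $\mathfrak g$-submodule $A_1*\mathfrak a\subset\Gamma(\mathcal B_1)$ meets $\check\Omega_1$ trivially. Choose a $\mathfrak g$-stable complement $Q$ to their sum, and put
$$B_1=dA_1\oplus(A_1*\mathfrak a)\oplus Q,\qquad B_n=\Gamma(\mathcal B_n)\quad(n\ge2).$$
The space $B=\bigoplus_{n\ge0}B_n$ is closed under all the operations. By (i) and (ii), it is a reduced quantization.

**5.2.4. Conclusion of the proof: restoring the torsion.** Let $W=W^\kappa$ be the push-out for the level of $B$. Then $W_0=B_0$ and $B_1=W_1\oplus Q$. By (iii), $\tau\subset W_2$. Choose a $\mathfrak g$-equivariant projection $q:W\to\tau$ that kills $dA_2$ and all $W_n$ with $n\ne2$.

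We define operations on $B\oplus\tau$. For $\xi\in\mathfrak a$ and $\omega\in\tau$, put $[\xi,\omega]=-[\omega,\xi]=\mathrm{Lie}_\xi\omega$. All other operations with an argument in $\tau$ are zero, apart from multiplication by constants. The operations of $B$ are kept, except that $A_2*B_0$, $A_1*B_1$ and $[B_1,B_1]$ acquire components in $\tau$. For $m,m'\in Q$, $x\in A_1$, $\xi\in\mathfrak a$ and $w\in W_1$, these components are defined as follows.

* If all arguments come from $A$ and $W$, perform the operation in $W$ and apply $q$.
* The components of $x*m$, $[m,m']$ and $[m,dx]$ are zero.
* The component of $[m,x*\xi]$ is that of $m(x)*\xi+x*[m,\xi]$.
* The component of $[w,m]$ is the opposite of that of $[m,w]$.

The third rule is well defined because $A_1*\mathfrak a\cong A_1\otimes\mathfrak a$. All four rules are $\mathfrak a$-equivariant. The map $W\to B\oplus\tau$ with second component $q$ respects the operations.

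Only the $\tau$-components of the axioms, in total degree 2, need checking. Those with all arguments in $A$ and $W$ hold because they hold in $W$. This covers (V1) and the first identity of (V7). The $\tau$-component of the bracket is skew and vanishes when one argument lies in $dA$. This gives (V4) and the rest of (V7), and it reduces (V2) to equivariance. Axiom (V3) is equivariance when $u\in\mathfrak a$, and it is the third rule when $u\in Q$.

So $B\oplus\tau$ is a vertex algebroid. Since $q$ is the identity on $\tau$, the module $\Omega(A)$ maps isomorphically onto $\bar\Omega(A)\oplus\tau=\ker\pi$. Hence $B\oplus\tau$ is a quantization over $A$. ∎
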